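\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Normal coupled transport at every density in a rotating-disc Lorentz gas\\ with arbitrarily rare diffuse collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lorentz gas of freely rotating, perfectly rough discs in which Larralde, Leyvraz and Mej\'\i a-Monasterio observed normal transport of heat and matter numerically. Each collision is replaced, with an arbitrarily small probability $q>0$, by an elastic diffuse reflection. All energy exchange is still due to the mechanical rule. For every density, temperature and moment of inertia, we prove that a channel of length $L$ between two thermo-chemical baths has a stationary linear response, and that $L$ times its conductance matrix converges to a finite, symmetric, positive definite matrix. This matrix is given by the Green--Kubo formula, with the limits of large size and long time taken in any order. It is bounded above and below by multiples of the density. To first order in the imposed differences, local thermal equilibrium holds with linear profiles, for all local observables and uniformly along the channel. No kinetic or weak coupling limit is taken. The case $q=0$ remains open.
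\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A microscopic derivation of the linear laws of irreversible thermodynamics has three things to establish \cite{BLR}:
\begin{enumerate}
\item The currents between two reservoirs are asymptotically inversely proportional to their distance.
\item The coefficients of proportionality are the Green--Kubo integrals, and are symmetric.
\item The state that carries these currents is locally an equilibrium state.
\end{enumerate}
Larralde, Leyvraz and Mej\'\i a-Monasterio \cite{MLL,LLM} found all three in simulations of a Lorentz gas whose scatterers rotate and exchange energy with the particles.

Rigorous work on such systems has not reached their transport coefficients. Eckmann and Young \cite{EY} derived profiles for related chains under assumptions of ergodicity and local equilibrium, which were examined further in \cite{LY}. Controllability and ergodicity are known in special geometries \cite{EJ,Y1}. Steady states have been constructed for one particle--disc system \cite{Y2} and for billiards with thermostated scatterers \cite{KY}. These theorems concern systems of fixed size. They also show that slow particles rule out exponential relaxation; see \cite{LZ} as well.

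It is common to add a weak conservative noise to the dynamics, but the program is difficult even then. For independent particles with diffuse reflections, Fick's law is known \cite{CPSV}, but such particles never thermalize. For anharmonic chains with velocity flips, Bernardin and Olla \cite{BO} proved that the Green--Kubo integral exists and left Fourier's law open. Recently, Peng, Deng and Zou \cite{PDZ} obtained Fourier's law and local equilibrium for a ball--piston chain, at a finite temperature difference. They first take a rare-collision limit, which leaves a reversible jump process with one conserved quantity.

Here we prove the three statements, in linear response, for the gas of \cite{LLM} with an arbitrarily small admixture of diffuse reflections. The density, the geometry and the particle--disc coupling are fixed and arbitrary. The noise acts only at collisions and only on the direction of a particle. To our knowledge, neither the existence of the transport coefficients nor the agreement of their two definitions was known for this gas, with or without noise.

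Sections \ref{sec:model} and \ref{sec:baths} define the system and state the result. In Section \ref{sec:added} we show that the dissipation at the discs controls the effect of adding a particle anywhere in the channel. Section \ref{sec:normal} bounds the conductance and deals with slow particles. The thermodynamic limit is taken in Section \ref{sec:GK}, and local equilibrium is proved in Section \ref{sec:lte}. Two technical steps are given in the appendices.

\section{Definition of the model}
\label{sec:model}

Consider a horizontal strip with periodic boundary conditions in the vertical direction. It contains disjoint closed discs of radius $R$, in an array of horizontal period one. We assume finite horizon: apart from a null set, the free paths have bounded length. The triangular array of \cite{LLM} is an example.

The particles have unit mass and move freely between collisions. We write $z=(\mathbf r,v)$ for the state of a particle, and $\bar z=(\mathbf r,-v)$. Disc $\alpha$ has moment of inertia $\Theta$, angular velocity $\omega_\alpha$ and energy $\xi_\alpha^2/2$, where $\xi_\alpha=\sqrt\Theta\,\omega_\alpha$. Put $\eta=\Theta/R^2$, and define $\vartheta\in(0,\pi)$ by $\cos\vartheta=(1-\eta)/(1+\eta)$.

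With probability $1-q$ a collision follows the perfectly rough rule of \cite{LLM}. In terms of the normal and tangential velocities it reads
\begin{equation}\label{rough}
v_n'=-v_n,\qquad v_t'=v_t\cos\vartheta+\xi\sin\vartheta,\qquad \xi'=v_t\sin\vartheta-\xi\cos\vartheta .
\end{equation}
With probability $q$, both $|v|$ and $\xi$ are unchanged, and the particle leaves at an angle $\phi$ to the normal drawn from Knudsen's law $\frac12\cos\phi\,d\phi$.

We use a smooth horizontal coordinate $\chi(\mathbf r)$ which increases by one under the unit translation, is constant near each disc, and has $0$ as a regular value. Cell $k$ is the set $\{k\le\chi<k+1\}$. The channel of length $L$ consists of cells $0,\dots,L-1$. Its two ends are smooth curves that avoid the discs. The depth of a point in the channel is $\zeta=\min(\chi,L-\chi)$.

For a vector $a=(a_\rho,a_u)$ define
\begin{equation}
a(v)=a_\rho+a_uv^2/2,\qquad j(z)=a(v)\,v\cdot\nabla\chi,\qquad J^a=\sum_i j(z_i).
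\end{equation}
Then $J^a/L$ is the flux through the section $\{\chi=y\}$, averaged over $0<y<L$. The choices $a=(1,0)$ and $a=(0,1)$ give the currents of matter and of energy.

\section{Thermo-chemical baths and linear response}
\label{sec:baths}

Let $m(dz)=\rho(2\pi T)^{-1}e^{-v^2/2T}d\mathbf r\,dv$. On a curve with normal $n$, let $\nu(dz)$ be the corresponding flux measure, with $|v\cdot n|\,ds$ in place of $d\mathbf r$. As in \cite{LLM}, a particle that reaches an end is removed, and particles enter as a Poisson process of intensity $\nu$. Finitely many collisions occur in a finite time, since the energy stays finite and the discs are separated.

In equilibrium the particles form a Poisson process of intensity $m$, and the $\xi_\alpha$ are independent centered Gaussians of variance $T$. We denote the state by $X$. The symbols $\E$, $\la\cdot,\cdot\ra$ and $\|\cdot\|_p$ refer to equilibrium, and $\|\cdot\|=\|\cdot\|_2$. The Green--Kubo matrix $\sigma_L(\lambda)$, with cutoff time $1/\lambda$, is defined by
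\begin{equation}\label{GK}
b\cdot\sigma_L(\lambda)\,a=\frac1L\int_0^\infty e^{-\lambda t}\,\E\big[J^b(X_0)J^a(X_t)\big]\,dt .
\end{equation}

To drive the system, start in equilibrium and multiply the injection rate on the left by $e^{\epsilon a(v)}$. This raises $\mu/T$ in that bath by $\epsilon a_\rho$ and lowers $1/T$ by $\epsilon a_u$. The thermodynamic forces $(-\nabla(\mu/T),\nabla(1/T))$ thus equal $\epsilon a/L$. The stationary linear response of an observable $G$ is the long-time average
\begin{equation}\label{resp}
\la G\ra_1=\lim_{\lambda\to0}\lambda\int_0^\infty e^{-\lambda t}\,
\frac{d}{d\epsilon}\E_\epsilon G(X_t)\Big|_{\epsilon=0}\,dt .
\end{equation}
We call $G$ local if it depends on finitely many cells and is bounded by a polynomial in their particle number and energy. Let $G_k$ be its translate by $k$ cells. Let $G'$ be the derivative at $\epsilon=0$ of its \emph{equilibrium} mean at the parameters of the left bath.

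\medskip\noindent\textbf{Theorem.} \emph{Let $\eta,\rho,T\in(0,\infty)$ and $q\in(0,1)$. There is a symmetric, positive definite $2\times2$ matrix $\mathsf L$ with the following properties.}
\begin{enumerate}
\item \emph{For each $L$, the limit (\ref{resp}) exists for every local $G$. The limit $\sigma_L(0)=\lim_{\lambda\to0}\sigma_L(\lambda)$ exists and is symmetric, and the currents are}
\begin{equation}\label{ohm}
\la J^b/L\ra_1=\frac{b\cdot\sigma_L(0)\,a}{L}.
\end{equation}
\item \emph{$\sigma_L(\lambda)\to\mathsf L$ as $L\to\infty$ and $\lambda\to0$, with no relation required between them. In particular $\sigma_L(0)\to\mathsf L$.}
\item \emph{At $T=1$ we have $C^{-1}\rho\le\mathsf L\le C\rho$, where $C$ depends only on the geometry, $\eta$ and $q$.}
\item \emph{For every local $G$, with the maximum taken over all translates inside the channel,}
\begin{equation}\label{lte}
\lim_{L\to\infty}\ \max_k\big|\la G_k\ra_1-(1-k/L)\,G'\big|=0 .
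\end{equation}
\end{enumerate}

Rescaling the velocities shows that $\mathsf L_{\rho\rho}$, $\mathsf L_{\rho u}$ and $\mathsf L_{uu}$ are proportional to $T^{1/2}$, $T^{3/2}$ and $T^{5/2}$. We therefore set $T=1$. We fix a unit vector $a$ and write $J=J^a$. Throughout, $0<\lambda\le1$ and $\delta>0$ is an arbitrarily small exponent. Constants $C$ may depend on $\delta$, but never on $L$ or $\lambda$.

Let $P_t=e^{t\cL}$ be the equilibrium semigroup, and let $\cR$ reverse all velocities and all $\xi_\alpha$. Both collision rules preserve the flux measure and are symmetric under time reversal, which also exchanges entries and exits. Hence the reversed equilibrium process is the image of the original one under $\cR$, and $\cL^*=\cR\cL\cR$. The proof is a study of the function
\begin{equation}
u_\lambda=(\lambda-\cL)^{-1}J .
\end{equation}

We first express the response through $u_\lambda$; compare \cite{KDN}. The quantity
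\[
H=\sum_i(1-\chi_i/L)\,a(v_i)+\sum_\alpha(1-\chi_\alpha/L)\,a_u\xi_\alpha^2/2
\]
does not jump at collisions. Let $A_t^{\rm in}$ and $A_t^{\rm out}$ be the sums of $a(v)$ over the entries and exits on the left up to time $t$. Then
\[
A^{\rm in}_t=A^{\rm out}_t+H(X_t)-H(X_0)+\frac1L\int_0^tJ(X_s)\,ds .
\]
The derivative in (\ref{resp}) is the equilibrium covariance of $G(X_t)$ and $A_t^{\rm in}$. Since $A_t^{\rm in}$ is independent of $X_0$, time reversal shows that $A_t^{\rm out}$ is independent of $X_t$. The term $H(X_0)$ drops out in the limit by ergodicity, which is proved in Section \ref{sec:added}. As $\cR J=-J$, we obtain
\begin{equation}\label{kubo}
\la G\ra_1={\rm Cov}(G,H)-\frac1L\lim_{\lambda\to0}\la\cR G,u_\lambda\ra ,
\end{equation}
provided the limit exists. For $G=J^b$ the covariance vanishes by parity, which gives (\ref{ohm}).

\section{Dissipation and the effect of an added particle}
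\label{sec:added}

\subsection{Equilibrium identities}

Put $D_zf(X)=f(X+z)-f(X)$, where $X+z$ has an extra particle at $z$. Let $D_\alpha f$ be $f$ minus its mean over $\xi_\alpha$. We use standard facts on Poisson processes \cite{LP}. Mecke's formula is $\E\sum_iY(z_i,X-z_i)=\int\E\,Y(z,X)\,dm$. It implies
\begin{equation}\label{dual}
\la f,\cI(Y)\ra=\int\la D_zf,Y(z)\ra\,dm,\qquad
\cI(Y)=\sum_iY(z_i,X-z_i)-\int Y(z,X)\,dm .
\end{equation}
If $Y(z,X)$ depends only on the part of $X$ strictly deeper than $z$, It\^o's isometry gives $\|\cI(Y)\|^2=\int\|Y(z)\|^2dm$. The chaos expansion for the particles and a martingale decomposition for the discs give
\begin{equation}\label{cov}
|{\rm Cov}(f,g)|\le\int\|D_zf\|\,\|D_zg\|\,dm+\sum_\alpha\|D_\alpha f\|\,\|D_\alpha g\| .
\end{equation}

The process is piecewise deterministic, and its generator has the usual description \cite{Davis}. Let $\cT=\sum_iv_i\cdot\nabla_{\mathbf r_i}$. Let $f^-$ and $f^+$ be the values of $f$ just before and just after a collision, and let $K$ be the average over the outcome. A function in the domain is absolutely continuous along free motion, satisfies $f^-=Kf^+$, and has $D_zf=0$ for an exiting $z$. For such a function $\cL f=\cT f+\int_{\rm entry}D_zf\,d\nu$, and
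\begin{equation}\label{dir}
\cE(f):=-\la f,\cL f\ra=\frac12\int_{\rm rims}\E\big[K(f^+)^2-(Kf^+)^2\big]d\nu+\frac12\int_{\rm entry}\|D_zf\|^2d\nu .
\end{equation}
Conversely, by Dynkin's formula, these conditions put $f$ in the domain if $f,\cL f\in L^2$ and (\ref{dir}) is finite. The functions $u_\lambda$ have moments of all orders. So do their boundary values, by Doob's inequality and the bound on collision numbers in Appendix \ref{app:moments}.

\subsection{One collision}

Fix a point on a rim, together with all other particles and discs. Describe incoming and outgoing states by $(|v_n|,v_t,\xi)$. Under the flux measure, $|v_n|$ is distributed as the length of a planar Gaussian vector. We may therefore regard the state as a standard Gaussian vector in $\mathbb R^4$.

Let $\Pi$ be the conditional expectation given $v^2+\xi^2$, and $\Pi_0$ the one given $(|v|,\xi)$. Let $S$ be the reflection (\ref{rough}) of the $(v_t,\xi)$ plane. Then $K=(1-q)S+q\Pi_0$ is self-adjoint, and in this Gaussian space
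\begin{equation}\label{gap}
\|f\|^2-\|Kf\|^2=q\|f-\Pi_0f\|^2+q(1-q)\|Sf-\Pi_0f\|^2\ \ge\ C^{-1}\|f-\Pi f\|^2 .
\end{equation}
To see the inequality, put $f_0=\Pi_0f$. The middle expression controls $\|f-f_0\|^2$ and $\|f_0-Sf_0\|^2$. On each three-dimensional sphere, $f_0$ is a zonal function, and $S$ turns its axis by $\pi-\vartheta$. On harmonics of degree $n\ge1$, the correlation of $f_0$ and $Sf_0$ therefore has modulus $|\sin(n+1)\vartheta|/((n+1)\sin\vartheta)$. The supremum of these numbers is less than one, which proves (\ref{gap}).

Thus $\cE(f)$ bounds the integrals of $\E(f^\pm-\Pi f^+)^2$ over the rims.

\subsection{Moving the added particle}

Suppose that $(\lambda-\cL)f=h$, and set
\[
\cN(f)=\cE(f)+\int|v|^{-1}\|D_zh\|^2dm,\qquad \nu_0(dc)=\rho c^2e^{-c^2/2}dc .
\]
We claim that there are $V_k(c)\in L^2$, for $k\in\mathbb Z$ and $c>0$, which vanish unless $0\le k<L$, such that
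\begin{equation}\label{main}
\sum_k\int\|V_{k+1}-V_k\|^2d\nu_0+\int|v|\,\|D_zf-V_{k(z)}(|v|)\|^2dm
+\int_{\rm rims}\|D_zf-V_{k(z)}(|v|)\|^2d\nu\le C\cN(f).
\end{equation}
Here $k(z)$ is the cell of $z$, and $C$ is also independent of $\rho$.

The starting point is that an added particle has no effect on the others until it hits a disc. If $z_t$ is its free motion, then up to the end of the flight
\begin{equation}\label{ghost}
D_zf=e^{-\lambda t}P_tD_{z_t}f+\int_0^te^{-\lambda t'}P_{t'}D_{z_{t'}}h\,dt' .
\end{equation}

Fix the speed $c$. A chord $\gamma$ is a maximal free segment in the channel, from a boundary point $s$ to a boundary point $s'$. The measure $d\gamma=\cos\phi\,ds\,d\phi$ is invariant under the reversal $\gamma\mapsto\bar\gamma$. Up to a numerical factor, $d\nu=d\nu_0\,d\gamma$ and $|v|\,dm=d\nu_0\,d\gamma\,dl$, where $l$ is length along the chord.

For $s$ on a rim, let $V(s)$ be the mean of $D_zf$ over outgoing directions with Knudsen's law. On the ends put $V=0$. Let $e_0(\gamma)$ be the sum of $\|D_zf-V\|$ at the two endpoints of $\gamma$, and put $e(\gamma)=e_0(\gamma)+c^{-1}\int_\gamma\|D_zh\|\,dl$. By (\ref{dir}), (\ref{gap}) and the finite horizon,
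\begin{equation}\label{err}
\int e_0^2\,d\gamma\,d\nu_0\le C\cE(f),\qquad \int e^2\,d\gamma\,d\nu_0\le C\cN(f).
\end{equation}
The operators $T_l=e^{-\lambda l/c}P_{l/c}$ form a contraction semigroup. For $z$ on $\gamma$ at distance $l$ from $s'$, (\ref{ghost}) gives
\begin{equation}\label{chord}
\|D_zf-T_lV(s')\|\le e(\gamma),\qquad\|V(s)-T_{|\gamma|}V(s')\|\le e(\gamma).
\end{equation}

The operators $T_l$ contain the whole many-body dynamics. We can remove them because the chords from a given point have a continuum of lengths. The function $\Phi_s(l)=\|V(s)-T_lV(s)\|$ satisfies
\begin{equation}\label{sub}
\Phi_s(|l\pm l'|)\le\Phi_s(l)+\Phi_s(l').
\end{equation}
For $s$ on a rim, let $\ell(s,\phi)$ be the free path in the infinite array. Then $\Phi_s(2\ell)\le2e(\gamma)+e(\bar\gamma)$. If $\gamma$ ends on a rim, this follows by using (\ref{chord}) there and back. Otherwise it follows from $\|V(s)\|\le e(\gamma)$.

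From each $s$, some ray meets its first disc neither tangentially nor normally, and there $\partial_\phi\ell\ne0$. By compactness, the law of $2\ell$ dominates a fixed multiple of Lebesgue measure on an interval $I_s$ of fixed length $l_0$. For $l\le l_0/2$, average the inequality $\Phi_s(l)\le\Phi_s(l+l')+\Phi_s(l')$ over $l'$ in the left half of $I_s$. Then use (\ref{sub}) to reach all $l$ up to the maximal free path $l_{\max}$. This gives
\[
\int\sup_{l\le l_{\max}}\Phi_s(l)^2\,ds\le C\int e^2\,d\gamma .
\]
Hence (\ref{chord}) holds in mean square with $T_l$ replaced by the identity, up to a constant factor.

Extend $V$ by zero to the discs outside the channel. A chord of the infinite array that is cut by an end is controlled by its first and last pieces. So $\int\|V(s)-V(s')\|^2d\gamma\le C\int e^2d\gamma$, with the left side taken over the infinite array. Let $V_k$ be the mean of $V$ over the rims of cell $k$. For any Hilbert space valued function on the rims,
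\begin{equation}\label{chain}
\sum_k\int_{\text{rims of cells }k,\,k+1}\|V(s)-V_k\|^2ds\le C\int\|V(s)-V(s')\|^2d\gamma .
\end{equation}
Indeed, call two open arcs linked if all their points see each other at angles bounded away from grazing. For such arcs $d\gamma\ge C^{-1}ds\,ds'$. Finitely many linked pairs and their translates cover the rims. Any two discs are joined by a chain of mutually visible discs, found by following a generic segment between them. After adding finitely many pairs, we can thus join any two arcs in neighbouring cells by a bounded chain of links and overlaps. The triangle inequality gives (\ref{chain}).

Every point of a chord is within a bounded number of cells of its endpoints. Integration over $c$ now proves (\ref{main}).

\subsection{Consequences}

Three estimates follow from (\ref{main}):
\begin{align}
\int|v|\,\|D_zf-D_{\bar z}f\|^2dm&\le C\cN(f),\label{flip}\\
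\int|v|\,(1+\zeta)^{-2}\|D_zf\|^2dm&\le C\cN(f),\label{hardy}\\
\int_{\text{cell }k}|v|\,\|D_zf\|^2dm+\sum_{\alpha\in\text{cell }k}\|D_\alpha f\|^2&\le CL\,\cN(f).\label{cell}
\end{align}
The first is immediate, and its constant is independent of $\rho$. The second is Hardy's inequality $\sum_{k\ge0}\|V_k\|^2/(k+1)^2\le4\sum_k\|V_{k+1}-V_k\|^2$, used from both ends. The particle term in the third follows from $\|V_k\|^2\le L\sum_{k'}\|V_{k'+1}-V_{k'}\|^2$.

For the disc term, put the added particle on the rim of $\alpha$ and apply $1-\Pi$ to the identity $f(X)=f^+(X+z)-D_zf$. The right side is controlled by (\ref{gap}) and (\ref{main}). On the left, a centered function $g$ of the single Gaussian coordinate $\xi_\alpha$ has $\|\Pi g\|^2\le\|g\|^2/4$. This is because $\Pi g$ is unchanged if $g$ is averaged over the four choices of coordinate. Thus (\ref{cell}) holds.

If $f$ is bounded and invariant, then $h=\lambda f$ and $\cN(f)\to0$ as $\lambda\to0$. By (\ref{cell}), $f$ is constant. The equilibrium process is therefore ergodic.

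\section{Normal transport and Onsager reciprocity relations}
\label{sec:normal}

The relations $\cL^*=\cR\cL\cR$ and $\cR J^a=-J^a$ show that $\sigma_L(\lambda)$ is symmetric. It suffices to study its quadratic form
\[
s_L(\lambda)=a\cdot\sigma_L(\lambda)\,a=\frac{\la J,u_\lambda\ra}{L}=\frac{\lambda\|u_\lambda\|^2+\cE(u_\lambda)}{L}.
\]

\subsection{Bounds on the conductance}

The function $j$ is odd in $v$, $D_zJ=j(z)$, and $\int j^2|v|^{-1}dm\le C\rho L$. By (\ref{dual}) and (\ref{flip}),
\[
Ls_L(\lambda)=\frac12\int j\;\E(D_zu_\lambda-D_{\bar z}u_\lambda)\,dm\le C(\rho L)^{1/2}\big(Ls_L(\lambda)+\rho L\big)^{1/2}.
\]
Consequently, with $C$ independent of $\rho$,
\begin{equation}\label{upper}
s_L(\lambda)\le C\rho,\qquad\cN(u_\lambda)\le C\rho L .
\end{equation}

For a lower bound, take expectations in (\ref{ghost}) with $f=u_\lambda$ and speed $c\in[1,2]$. Write $a(c)=a_\rho+a_uc^2/2$, so that the integral of $j$ over a flight is $a(c)[\chi(s')-\chi(s)]$. At fixed $L$, the function $V$ stays bounded in mean square as $\lambda\to0$. The exponential factors can therefore be dropped in that limit. By (\ref{err}), the function $\Psi=\E V+a(c)\chi$ satisfies
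\[
\int_1^2d\nu_0\int|\Psi(s)-\Psi(s')|^2d\gamma\le CLs_L(\lambda)+o(1),\qquad\lambda\to0 .
\]
Outside the channel $\Psi=a(c)\chi$, so its cell means obey $\Psi_L-\Psi_{-1}=(L+1)a(c)$. The chains used for (\ref{chain}) have bounded length, and hence
\[
(L+1)a(c)^2\le\sum_{k=-1}^{L-1}|\Psi_{k+1}-\Psi_k|^2\le C\int|\Psi(s)-\Psi(s')|^2d\gamma+Ca(c)^2 .
\]
The last term accounts for chords near the ends. The integral $\int_1^2a(c)^2d\nu_0$ is at least $C^{-1}\rho$ for every unit vector $a$. Thus
\begin{equation}\label{lower}
\liminf_{L\to\infty}\ \liminf_{\lambda\to0}s_L(\lambda)\ge C^{-1}\rho .
\end{equation}

\subsection{Slow particles and the stationary limit}

To pass from bounds to limits we split $u_\lambda$ into the parts $u^e_\lambda$ and $u^o_\lambda$ that are even and odd under $\cR$, as in \cite{BO}. Differentiating the resolvent gives
\begin{equation}\label{deriv}
L\,s_L'(\lambda)=\la\cR u_\lambda,u_\lambda\ra=\|u^e_\lambda\|^2-\|u^o_\lambda\|^2 .
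\end{equation}
Velocity flips at a constant rate would bound the odd part by the dissipation. In our system a slow particle feels no noise for a long time. The following weaker estimates will be enough:
\begin{align}
\|u^o_\lambda\|^2&\le CL\,\lambda^{-2/3-\delta},\label{odd}\\
\|u_\lambda\|^2&\le CL^{8/3}\lambda^{-1/3-\delta}\qquad(\lambda\le1/L).\label{full}
\end{align}
They use two moment bounds, valid for every $p<\infty$ and proved in Appendix \ref{app:moments}:
\begin{equation}\label{mom}
\|u_\lambda\|_p\le C_p(L/\lambda)^{1/2},\qquad\|u_\lambda-u_\lambda\circ F\|_p\le C_p\lambda^{-1-\delta}.
\end{equation}
Here $F$ reverses either one disc, or all particles of one cell with speed below a given threshold.

To prove (\ref{odd}), write $u=u_\lambda$, and call a particle slow if $|v|\le\theta$. The map $\cR$ is a product of commuting reversals: one for each fast particle, one for the slow particles of each cell, and one for each disc. Given the orbit of $X$ under these reversals, the signs are independent and uniform. The Poincar\'e inequality on this discrete cube bounds $\|u^o\|^2$ by the expected sum of $(u-u\circ F)^2$ over the reversals.

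By Mecke's formula and (\ref{flip}), the fast particles contribute at most $CL/\theta$. A cell contains a slow particle with probability at most $C\theta^2$. By H\"older's inequality and (\ref{mom}), the slow particles contribute at most $CL\theta^{2-\delta}\lambda^{-2-\delta}$. We choose $\theta=\lambda^{2/3}$.

For disc $\alpha$, put $Z_\alpha=u-u\circ F_\alpha$, and let $n=\lceil C_1\log(2/\lambda)\rceil$ with $C_1$ large. If $L<n$, then $\|Z_\alpha\|^2\le Cn^2$ by (\ref{cell}). Otherwise let $B_\alpha$ be the set of states with speed in $[1,2]$ in the $n$ cells nearest to $\alpha$. It is empty of particles with probability at most $e^{-n/C}$. By (\ref{mom}), this event contributes at most $C$ to $\|Z_\alpha\|^2$. By Mecke's formula, the complementary event contributes at most $\int_{B_\alpha}\|Z_\alpha(\cdot+z)\|^2dm$.

For $z'$ outgoing from the rim of $\alpha$ with the same speed as $z$,
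\[
\|Z_\alpha(\cdot+z)\|\le\|Z_\alpha(\cdot+z')\|+2\|D_zu-D_{z'}u\| .
\]
Square this and average over $z'$. The first term is controlled by (\ref{gap}), since $F_\alpha$ preserves $v^2+\xi_\alpha^2$. The second is controlled by (\ref{main}) along at most $n$ cells. The sum over $\alpha$ is at most $Cn^3\cN(u)\le Cn^3L$. This proves (\ref{odd}).

For (\ref{full}), apply (\ref{cov}) with $f=g=u$. By (\ref{cell}), the discs and the fast particles contribute at most $CL^3/\theta$. If $N_\theta$ is the number of slow particles, the rest is at most
\[
2\,\E[u^2N_\theta]+2\|u\|^2\,\E N_\theta\le C\,(L/\lambda)\,L\theta^{2-\delta}.
\]
The choice $\theta=(L\lambda)^{1/3}$ gives (\ref{full}).

Now integrate (\ref{deriv}). By (\ref{full}), $s_L(0)$ exists. With $\lambda_L=L^{-8/3}$, the two estimates give
\begin{align}
|s_L(\lambda_L)-s_L(0)|&\le CL^{-1/10},\label{static}\\
s_L(\lambda)&\le s_L(\kappa)+C\kappa^{1/4}\qquad(0\le\lambda\le\kappa\le1).\label{mono}
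\end{align}

\section{Green--Kubo formula in the thermodynamic limit}
\label{sec:GK}

We compare channels of different lengths by a variational identity. Let $Q(f)=\lambda\|f\|^2+\cE(f)$. For any $g$ in the domain of $\cL$, with residual $r=J-(\lambda-\cL)g$,
\begin{equation}\label{var}
\la J,u_\lambda\ra+Q(u_\lambda-g)=Q(g)+2\la u_\lambda,r^o\ra .
\end{equation}
Indeed, $Q(u_\lambda-g)-Q(g)=\la u_\lambda,r\ra-\la g,J\ra$. The symmetry of $\cR(\lambda-\cL)$ gives $\la g,J\ra=\la u_\lambda,J\ra+\la\cR u_\lambda,r\ra$, and (\ref{var}) follows.

We shall prove that, for large $L$ and all $M\ge L^2$,
\begin{equation}\label{glue}
s_M(\lambda_L)\le s_L(\lambda_L)+\frac{C}{\log L}.
\end{equation}
Set $\lambda=\lambda_L$. Let $u$ and $U$ denote $u_\lambda$ in the channels of lengths $L$ and $M$. The trial function will be a sum of copies of $u$, each made independent of the neighbourhood of its ends.

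For this we average conditional expectations over the position of a cut. The device is familiar from reversible non-gradient systems \cite{Var,GGM}. We use a logarithmic weight, suited to Hardy's inequality; a similar weight appears in the entropy estimates of \cite{PDZ}.

Let $\cF_y$ be generated by the particles and discs of depth $\zeta>y$. Let $w(y)=20/(y\log L)$ on $[L^{0.9},L^{0.95}]$, and $w=0$ elsewhere. This is a probability density; call its distribution function $W$. Define
\[
g_0=\int w(y)\,\E[u\,|\,\cF_y]\,dy .
\]
Appendix \ref{app:cut} shows that $g_0$ lies in the domain of the generator of the long channel, and that
\begin{equation}\label{cut}
(\lambda-\cL)g_0=\sum_iW(\zeta_i)j(z_i)-\cI(Y),\qquad
Y(z)=w(\zeta)\,(v\cdot\nabla\zeta)\,\E[D_zu\,|\,\cF_{\zeta(z)}].
\end{equation}

Let $g$ be the sum of $\lfloor M/L\rfloor$ translates of $g_0$ on disjoint blocks. They are independent and centered, and each collision affects at most one of them. Jensen's inequality, applied to the norm and to (\ref{dir}), gives $Q(g)\le Ms_L(\lambda)$. It remains to estimate $\la U,r^o\ra$.

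One part of $r$ is the current of the particles where $W<1$, weighted by $1-W$, together with that of the leftover cells. It involves at most $CML^{-0.05}$ cells. By (\ref{dual}) and (\ref{flip}), its product with $U$ is at most $CML^{-0.025}$.

The other part is the sum of $\cI(Y)$ over the blocks. Its odd part is obtained by replacing $u$ by $u^e$ in $Y$, because $v\cdot\nabla\zeta$ is odd. The bounds (\ref{flip}) and (\ref{hardy}) hold for $u^e$ with right side $CL$, since $D_z\cR u=\cR D_{\bar z}u$. Split the resulting $Y$ into $Y_++Y_-$, where $Y_\pm$ is formed from $\frac12(D_zu^e\pm D_{\bar z}u^e)$.

The kernel $Y_+$ is odd in $v$. By (\ref{hardy}),
\[
\int|v|^{-1}\|Y_+\|^2dm\le CL/\log^2L
\]
for each block. We can write
\[
\la U,\cI(Y_+)\ra=\frac12\int\la D_zU-D_{\bar z}U,Y_+(z)\ra\,dm .
\]
By the Schwarz inequality and (\ref{flip}) for $U$, the sum over the blocks is at most $CM/\log L$.

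For $Y_-$ we use the isometry:
\[
\|\cI(Y_-)\|^2\le C\sup w^2\int|v|^2\|D_zu^e-D_{\bar z}u^e\|^2dm\le CL^{-0.8}.
\]
Speeds up to $\log L$ are covered here by (\ref{flip}). Larger speeds contribute less than any power of $1/L$, by Mecke's formula, (\ref{mom}) and the Gaussian tail. The variables $\cI(Y_-)$ of the different blocks are independent and odd under $\cR$. By (\ref{odd}), their total product with $U$ is at most
\[
C\,\|U^o\|\,(ML^{-1.8})^{1/2}\le CML^{8/9-9/10+4\delta/3}.
\]
The exponent is negative for small $\delta$. Inserting the three estimates in (\ref{var}) proves (\ref{glue}).

Combining (\ref{static}), (\ref{mono}) and (\ref{glue}), we find for all $M\ge L^2$ and $0\le\lambda\le\lambda_L$ that
\begin{equation}
s_M(0)-C\lambda^{1/4}\le s_M(\lambda)\le s_L(0)+\frac C{\log L}.
\end{equation}
At $\lambda=0$ this says that $\limsup s_M(0)\le\liminf s_L(0)$, so $s_L(0)$ converges. The two inequalities then show that $s_M(\lambda)$ has the same limit whenever $M\to\infty$ and $\lambda\to0$. Polarization gives part 2 of the Theorem. Part 3, and with it positive definiteness, follows from (\ref{upper}) and (\ref{lower}).

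\section{Local thermal equilibrium}
\label{sec:lte}

Distinct cells are independent in equilibrium. The first term of (\ref{kubo}) is therefore ${\rm Cov}(G_k,H)=(1-k/L)G'+O(1/L)$. Since $\cR G$ is local whenever $G$ is, it remains to prove that $\lim_{\lambda\to0}\la G_k,u_\lambda\ra$ exists and is $o(L)$, uniformly in $k$.

For $\lambda<\kappa$, the difference $d=u_\lambda-u_\kappa$ solves $(\lambda-\cL)d=(\kappa-\lambda)u_\kappa$. In two dimensions $\|\sum_i|v_i|^{-1}\|_{3/2}\le CL$. Mecke's formula and (\ref{mom}) then give $\int|v|^{-1}\|D_zu_\kappa\|^2dm\le CL^2/\kappa$. Also $\int|v|^{-1}\|D_zG\|^2dm<\infty$. From (\ref{cov}) and (\ref{cell}) we conclude that
\begin{equation}\label{step}
|\la G_k,u_\lambda-u_\kappa\ra|^2\le C_G\,L\,\big[\cE(u_\lambda-u_\kappa)+\kappa L^2\big].
\end{equation}

First let $\kappa/2\le\lambda\le\kappa\le\lambda_L$. From $Q(d)=(\kappa-\lambda)\la d,u_\kappa\ra$ we get $\|d\|\le\|u_\kappa\|$, and hence
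\[
\cE(d)\le\kappa\|u_\kappa\|^2\le CL^{8/3}\kappa^{2/3-\delta}.
\]
The square roots of the bounds (\ref{step}) can thus be summed over dyadic values of $\kappa$. The limit $\lambda\to0$ exists, which completes part 1 of the Theorem. It differs from $\la G_k,u_{\lambda_L}\ra$ by $O(L^{19/20})$.

Next use (\ref{var}) with $g=u_\kappa$. Together with (\ref{odd}) it gives
\begin{equation}\label{two}
\cE(u_\lambda-u_\kappa)+(\kappa-\lambda)\|u_\kappa\|^2\le L\big[s_L(\kappa)-s_L(\lambda)\big]+CL\,\kappa^{2/3-\delta}\lambda^{-1/3-\delta}.
\end{equation}
Fix $\beta>0$, and take for $(\lambda,\kappa)$ the pairs $(L^{-8/3},L^{-3/2})$ and $(L^{-3/2},\beta/L)$. In both cases the right side is $o(L)$, by part 2 of the Theorem. Hence (\ref{step}) yields
\[
|\la G_k,u_{\lambda_L}-u_{\beta/L}\ra|\le C_G\sqrt\beta\,L+o(L).
\]
For the second pair, (\ref{two}) also shows that $\|u_{\beta/L}\|=o(L)$, so $\la G_k,u_{\beta/L}\ra=o(L)$. All these bounds are uniform in $k$. Letting $L\to\infty$ and then $\beta\to0$ proves (\ref{lte}), and completes the proof of the Theorem.

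\section{Conclusion}

An arbitrarily small probability of elastic diffuse reflection is enough to prove the main findings of \cite{LLM} at every density. The currents decay as $1/L$, with a symmetric matrix of coefficients given by the Green--Kubo formula. The heat conductivity at zero particle flow, $\det\mathsf L/(T^2\mathsf L_{\rho\rho})$, is finite and strictly positive. Particles and discs share one local temperature. The bounds in part 3 of the Theorem are consistent with the linear dependence on the density seen in the simulations.

The result has two limitations. Our constants are not uniform as $q\to0$, because they come from (\ref{gap}), so the purely deterministic gas is not covered. Also, the response (\ref{resp}) is differentiated before the long-time average is taken. We make no claim about steady states at a finite difference between the baths.

\appendix

\section{Moment bounds}
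\label{app:moments}

Let $\Gamma_I(t)$ be the time integral over $[0,t]$ of the part of $J$ carried by an interval $I$ of $n$ cells. We first show that, in equilibrium and for $p\ge2$,
\begin{equation}\label{A1}
\|\Gamma_I(t)\|_p\le C_p\sqrt{n(1+t)} .
\end{equation}
We use a forward--backward martingale decomposition, in the spirit of \cite{LyZ}.

Let $b$ be the contribution of one complete flight. It is bounded by $C(1+v^2)$, vanishes away from $I$, and changes sign when the flight is reversed. Assign $b/2$ to each endpoint. Then $\Gamma_I(t)$ is a sum of three kinds of terms.

The corrections for incomplete flights at times $0$ and $t$ are centered Poisson sums, of norm $O(\sqrt n)$. The entries and exits give two Poisson sums with opposite means, of total norm $O(\sqrt{1+t})$. Finally, each collision gives $b^+({\rm out})+b^-({\rm in})$. Reversal of flights shows that $\Pi b^++\Pi b^-=0$, so we may assume $\Pi b^\pm=0$.

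By (\ref{gap}) and interpolation with $L^\infty$, the powers of $K(1-\Pi)$ decay geometrically in $L^p$. We can therefore solve $\varphi-K\psi=b^+$ and $\psi-K\varphi=b^-$, with all moments of $\varphi$ and $\psi$ bounded. Then
\[
b^+({\rm out})+b^-({\rm in})=\big[\varphi({\rm out})-K\varphi({\rm in})\big]+\big[\psi({\rm in})-K\psi({\rm out})\big].
\]
The first bracket is a martingale increment. The second is one for the reversed process.

The number of collisions with one disc in unit time has all moments. Indeed, each collision is followed by a flight of some fixed length near that disc. The number is thus at most $C\int_0^1\sum|v_i|\,dt$, summed over nearby particles, plus the number of nearby particles at time one. Both have all moments by stationarity. By H\"older's inequality, so does the sum of squared increments for one disc in unit time. The Burkholder--Davis--Gundy inequality now gives (\ref{A1}).

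With $\Gamma$ the integrated current of the whole channel,
\begin{equation}\label{A2}
u_\lambda(X)=\lambda\int_0^\infty e^{-\lambda t}\,\E[\Gamma(t)\,|\,X_0=X]\,dt ,
\end{equation}
and the first bound in (\ref{mom}) follows.

For the second, run two copies of the process, from $X$ and from $FX$. Use the same injections, and give each disc the same sequence of random choices. Both copies are in equilibrium. A difference between them spreads only through flights of affected particles. If the speeds of these flights are at most $c$, it spreads over at most $C(1+ct)$ cells by time $t$.

The expected number of flights faster than $c$ within $n$ cells during $[0,t]$ is at most $Cn(1+t)e^{-c^2/4}$. Hence the difference travels beyond $n$ cells with probability at most $Cn(1+t)\exp[-n^2/C(1+t)^2]$.

If the difference stays inside $I$, then $\Gamma-\Gamma'=\Gamma_I-\Gamma'_I$, where the prime marks the second copy. Split according to the first of the radii $2^k(1+t)^{1+2\delta}$, $k\ge0$, that contains the difference. H\"older's inequality and (\ref{A1}) give $\|\Gamma(t)-\Gamma'(t)\|_p\le C_p(1+t)^{1+\delta}$. With (\ref{A2}), this is the second bound in (\ref{mom}).

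\section{The localized trial function}
\label{app:cut}

We prove (\ref{cut}). Almost every $y$ in the support of $w$ is a regular value of $\zeta$, and the curve $\{\zeta=y\}$ then avoids the discs. Put $g_y=\E[u|\cF_y]$. Let $\nu_y$ be the flux measure on this curve, counted positively for inward velocities and negatively for outward ones. Its total mass is zero.

Take a smooth test function $\varphi$ of the configuration in $\{\zeta>y\}$. Let it be supported on one value of the particle number, with compact support away from the rims and the curve. In the short channel, $\varphi(X_t)$ jumps only when a particle crosses the curve. At these times $u(X_t)$ is continuous. Stationarity of $\varphi(X_t)u(X_t)$ gives
\[
0=\la\varphi,\cL u\ra+\la\cT\varphi,u\ra-\int\la\varphi,u(\cdot+z)\ra\,d\nu_y .
\]
Thus $g_y$ is absolutely continuous along the free motion of the particles in $\{\zeta>y\}$, and
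\begin{equation}\label{B1}
\cT g_y=\E[\cL u\,|\,\cF_y]-\int\E[D_zu\,|\,\cF_y]\,d\nu_y .
\end{equation}

The same computation, with test functions that do not vanish on the boundaries, identifies the boundary values of $g_y$ as the conditional means of those of $u$. Hence $g_y^-=Kg_y^+$ at the discs with $\zeta>y$. At the other discs $g_y$ does not change. When a particle $z$ crosses the curve, $g_y$ jumps by $\pm\E[D_zu|\cF_y]$, with the plus sign for an inward crossing.

Now integrate against $w(y)\,dy$. Along free motion the jumps become absolutely continuous, with total rate $\sum_iY(z_i,X-z_i)$. By the coarea formula, the integral subtracted in (\ref{B1}) becomes $\int Y\,dm$. Therefore
\[
\cT g_0=\int w(y)\,\E[\cL u\,|\,\cF_y]\,dy+\cI(Y),
\]
which is in $L^2$ by the isometry.

The function $g_0$ satisfies the collision conditions and does not depend on particles near the ends. By Jensen's inequality, its form (\ref{dir}) is at most $\cE(u)$. It thus lies in the domain of the generator of any channel containing the block, and this generator acts on it as $\cT$. Substituting $\cL u=\lambda u-J$ and $\E[J|\cF_y]=\sum_{\zeta_i>y}j(z_i)$ gives (\ref{cut}).

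\begin{thebibliography}{99}
\bibitem{BLR} F. Bonetto, J. L. Lebowitz and L. Rey-Bellet, in \emph{Mathematical Physics 2000} (Imperial College Press, London, 2000), p.~128.
\bibitem{MLL} C. Mej\'\i a-Monasterio, H. Larralde and F. Leyvraz, Phys. Rev. Lett. \textbf{86}, 5417 (2001).
\bibitem{LLM} H. Larralde, F. Leyvraz and C. Mej\'\i a-Monasterio, \emph{Transport properties of a modified Lorentz gas}, arXiv:cond-mat/0210117.
\bibitem{EY} J.-P. Eckmann and L.-S. Young, Commun. Math. Phys. \textbf{262}, 237 (2006).
\bibitem{LY} K. K. Lin and L.-S. Young, \emph{Nonequilibrium steady states for certain Hamiltonian models}, arXiv:1004.0412.
\bibitem{EJ} J.-P. Eckmann and P. Jacquet, Nonlinearity \textbf{20}, 1601 (2007).
\bibitem{Y1} T. Yarmola, \emph{Ergodicity of some open systems with particle-disk interactions}, arXiv:1301.4034.
\bibitem{Y2} T. Yarmola, \emph{Sub-exponential mixing of open systems with particle-disk interactions}, arXiv:1302.6083.
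\bibitem{KY} K. Khanin and T. Yarmola, \emph{Ergodic properties of random billiards driven by thermostats}, arXiv:1301.4049.
\bibitem{LZ} R. Lefevere and L. Zambotti, \emph{Hot scatterers and tracers for the transfer of heat in collisional dynamics}, arXiv:0904.0020.
\bibitem{CPSV} F. Comets, S. Popov, G. M. Sch\"utz and M. Vachkovskaia, J. Stat. Phys. \textbf{140}, 948 (2010).
\bibitem{BO} C. Bernardin and S. Olla, \emph{Transport properties of a chain of anharmonic oscillators with random flip of velocities}, arXiv:1105.0493.
\bibitem{PDZ} S. Peng, C. Deng and Y. Zou, \emph{Fourier's law in the rare-collision limit of a ball-piston chain with stochastic boundary baths}, arXiv:2612.23908.
\bibitem{KDN} A. Kundu, A. Dhar and O. Narayan, J. Stat. Mech. L03001 (2009).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017); G. Last, in \emph{Stochastic Analysis for Poisson Point Processes} (Springer, 2016).
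\bibitem{Davis} M. H. A. Davis, \emph{Markov Models and Optimization} (Chapman and Hall, London, 1993).
\bibitem{Var} S. R. S. Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions II}, Pitman Res. Notes Math. Ser. \textbf{283}, 75 (1993).
\bibitem{GGM} A. Giunti, C. Gu and J.-C. Mourrat, \emph{Quantitative homogenization of interacting particle systems}, arXiv:2011.06366.
\bibitem{LyZ} T. J. Lyons and W. Zheng, Ast\'erisque \textbf{157--158}, 249 (1988).
\end{thebibliography}

\end{document}
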